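\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ideg}{Ideg}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathrm{H}}

\title[A short proof of stacky Chevalley--Weil]{A short proof of the Chevalley--Weil and Hermite--Minkowski theorems for stacks}
\author{Claude}
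\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chevalley--Weil and Hermite--Minkowski theorems for algebraic stacks, due to Javanpeykar and Loughran. Both follow from the construction of a single \'etale cover which trivialises all proper \'etale stacks with a given geometric fibre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to study integral points is to lift them along an \'etale morphism. For moduli stacks the natural morphisms are often not representable. Javanpeykar and Loughran \cite{JL} showed that the theorems of Hermite--Minkowski and Chevalley--Weil survive in this setting. In this note we reprove their three general results by a more direct argument.

\subsection{The Hermite--Minkowski theorem}
A ring of $S$-integers has finitely many finite \'etale covers of any given degree. For a proper \'etale stack one must bound the automorphism groups too. Suppose that such a stack is integral, and that its geometric generic fibre has $d$ isomorphism classes of points, each with $e$ automorphisms. Then its \emph{degree} is $d/e$ and its \emph{inertia degree} $\Ideg$ is $e$.

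\begin{theorem}[{\cite[Thm.~1.1]{JL}}]\label{thm:HM}
Fix an integer $n\geq 1$ and a finitely generated subring $A\subset\CC$, with fraction field $K$. As $X$ runs over the integral algebraic stacks which are proper and \'etale over $A$ and satisfy $\deg(X/A)\leq n$ and $\Ideg(X/A)\leq n$, the stacks $X_K$ fall into finitely many isomorphism classes over $K$.
\end{theorem}

\subsection{The Chevalley--Weil theorem}
For varieties, finiteness of integral points over all number rings descends along finite \'etale covers. The version for stacks is as follows, where $\pi_0$ denotes the set of isomorphism classes of a groupoid.

\begin{theorem}[{\cite[Thm.~1.2]{JL}}]\label{thm:CW}
Fix a finitely generated, integrally closed subring $A\subset\CC$. Let $Y$ be an algebraic stack of finite type over $A$ with finite diagonal, for instance a separated Deligne--Mumford stack of finite type. Let $f:X\to Y$ be a morphism of algebraic stacks, locally of finite type, with $f_\CC$ proper, \'etale and surjective. If $\pi_0(X(B))$ is finite for all \'etale $A$-subalgebras $B\subset\CC$, then $\pi_0(Y(A))$ is finite.
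\end{theorem}

A finiteness condition on $f$ is tacit in \cite{JL}, whose proof takes $X$ to be finitely presented over $A$. The example $\mathbb A^1_\QQ\to\mathbb A^1_\ZZ$ shows that one is needed.

\subsection{Arithmetic hyperbolicity}
Let $X$ be a finitely presented algebraic stack over an algebraically closed field $k$ of characteristic zero. A \emph{model} of $X$ over a subring $A\subset k$ is a finitely presented algebraic stack $\mathcal X$ over $A$ with an isomorphism $\mathcal X_k\cong X$. Write $\mathcal X\langle A\rangle$ for the image of $\pi_0(\mathcal X(A))$ in $\pi_0(X(k))$. Following \cite[\S1.3]{JL}, we call $X$ \emph{arithmetically hyperbolic} if $\mathcal X\langle A\rangle$ is finite for every finitely generated $A\subset k$ and every model $\mathcal X$ over $A$.

\begin{theorem}[{\cite[Thm.~5.1]{JL}}]\label{thm:AH}
Let $X$ and $Y$ be finitely presented algebraic stacks over $k$, and let $f:X\to Y$ be proper, \'etale and surjective. If one of the two stacks is arithmetically hyperbolic, then so is the other.
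\end{theorem}

\subsection{The method and earlier work}
Each geometric fibre of a proper \'etale stack $X\to S$ is equivalent to a finite groupoid. We say that $X$ has \emph{type $F$} if they are all equivalent to $F$. A \emph{frame} of $X$ over an $S$-scheme $T$ is then a functor $F\to X(T)$ which is an equivalence at every geometric point of $T$. We deduce all three theorems from the following statement.

\begin{theorem}[Uniform trivialisation]\label{thm:uniform}
Let $S$ be a flat scheme of finite type over $\ZZ$, and let $F$ be a finite groupoid whose centre has order invertible on $S$. There is a surjective \'etale morphism $U\to S$ of finite type such that every proper \'etale stack of type $F$ over $S$ has a frame over $U$.
\end{theorem}

The reason is that, while a point of $X$ may have any finite automorphism group, the automorphism group of a frame is canonically the centre of $F$. So only torsors under a constant finite group and gerbes under a constant abelian group occur. The arithmetic input is the finiteness of $\HH^1$ and $\HH^2$ of a scheme with such coefficients, which \cite{JL} also quotes from the literature.

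The saving lies in the passage from schemes to stacks. The proof in \cite{JL} develops a theory of degrees in families, and uses rigidification to factor a proper \'etale morphism through a gerbe. It then counts gerbes by means of Giraud's bands and non-abelian $\HH^2$. Theorem~\ref{thm:AH} is derived from this count after reducing to integral stacks, and Theorem~\ref{thm:CW} needs in addition a twisting lemma. We use none of these steps. In particular, our proof of the two Chevalley--Weil statements does not pass through Theorem~\ref{thm:HM}.

The underlying topological idea is old. That a gerbe with group $G$ has successive obstructions to triviality in $\HH^1(\Out(G))$ and $\HH^2(Z(G))$ goes back to Giraud \cite{Giraud}. The account closest to ours is that of Edidin, Hassett, Kresch and Vistoli \cite[\S3.1]{EHKV}, and Lemma~\ref{lem:obstructions} is a version of it for a whole groupoid. For the description of locally constant stacks through self-equivalences of the fibre, see Breen \cite{Breen} and Polesello--Waschkies \cite{PW}. Lifting all integral points over one ring is the classical strategy, and it is also that of \cite[\S5]{JL}.

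Among later work, \cite{JLM} applies Theorem~\ref{thm:AH} to cyclic covers, \cite{CTZ} reproves the Chevalley--Weil theorem for varieties, and \cite[App.~A]{BJ} gives a version for torsors under algebraic groups. We know of no earlier proof of Theorems~\ref{thm:HM}--\ref{thm:AH} other than the original one.

\subsection*{Outline of the paper}
Section~\ref{sec:frames} contains two geometric lemmas on frames. Theorems~\ref{thm:uniform} and~\ref{thm:HM} are proved in \S\ref{sec:HM}, and Theorems~\ref{thm:AH} and~\ref{thm:CW} in \S\ref{sec:CW}.

\begin{con}
Our terminology for stacks is that of \cite{stacks}; thus \'etale morphisms are Deligne--Mumford but need not be representable. Flat schemes of finite type over $\ZZ$ are called \emph{arithmetic}. An \emph{\'etale cover} is a surjective \'etale morphism of schemes of finite type. Geometric points have algebraically closed fields. Sheaves, gerbes and cohomology are taken on the small \'etale site. Unlike in \cite{JL}, a \emph{finite groupoid} has finitely many objects and finitely many arrows.

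By \emph{spreading out} we mean the following facts \cite[App.~B]{Rydh}. Over a filtered colimit of rings, a finitely presented algebraic stack comes from a finite stage. So do morphisms from it to a locally finitely presented stack defined at a finite stage, and isomorphisms between such morphisms. A morphism of finitely presented stacks which is proper, \'etale and surjective in the limit is so at a finite stage.
\end{con}

\section{Frames of a proper \'etale stack}\label{sec:frames}

In this section $S$ is a scheme, $X\to S$ is a proper \'etale morphism of algebraic stacks, and $F$ is a finite groupoid. For an $S$-scheme $T$, we write $X(T)$ for the groupoid of $S$-morphisms $T\to X$.

The stack $X$ has an \'etale atlas by a scheme, and every morphism between stacks \'etale over $S$ is \'etale \cite[Tag~0CIR]{stacks}. So the diagonal of $X\to S$ is representable, proper and \'etale. Hence $\Isom(x,x')$ is a finite \'etale $T$-scheme for all $x,x'\in X(T)$. For a geometric point $s$ of $S$, the fibre $X_s$ is quasi-compact and \'etale over $s$, so $X(s)$ is equivalent to a finite groupoid.

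\subsection{Local existence of frames}

\begin{definition}
An \emph{$F$-frame} of $X$ over an $S$-scheme $T$ is a functor $\phi:F\to X(T)$ such that $\phi_t:F\to X(t)$ is an equivalence for every geometric point $t$ of $T$. An isomorphism of frames is an isomorphism of functors.
\end{definition}

Frames form a stack on the \'etale site of $S$, since functors can be glued object by object and arrow by arrow. We first compute its stalks.

\begin{lemma}\label{lem:stalk}
Let $s$ be a geometric point of $S$.
\begin{enumerate}
\item Every equivalence $F\to X(s)$ is isomorphic to $\phi_v$ for some frame $\phi$ over an \'etale neighbourhood $(V,v)$ of $s$.
\item If $\phi$ and $\psi$ are frames over $(V,v)$, then every isomorphism $\phi_v\to\psi_v$ extends to a unique germ of an isomorphism $\phi\to\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
An object of $X(s)$ lifts to a point $w$ of an \'etale atlas $W$, so it extends over the \'etale neighbourhood $(W,w)$ of $s$. Arrows extend to unique germs, because the $\Isom$ schemes are \'etale. A functor from $F$, or an isomorphism of such functors, consists of finitely many objects and arrows subject to finitely many equations. This proves (2), and extends the equivalence in (1) to a functor $\phi:F\to X(V)$. It remains to see that $\phi$ is a frame near $v$.

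For objects $a,b$ of $F$, the morphism of finite \'etale $V$-schemes
\[
\Hom_F(a,b)\times V\longrightarrow\Isom(\phi(a),\phi(b))
\]
is bijective over $v$, and hence is an isomorphism near $v$. So $\phi_t$ is fully faithful for $t$ near $v$. Next, the sections $\phi(a):V\to X_V$ are \'etale, so their images are open, and together they cover the fibre over $v$. By properness, the complement of their union has closed image in $V$. This image misses $v$, and outside it $\phi_t$ is essentially surjective.
\end{proof}

By (1), the equivalence class of $X(s)$ is locally constant on $S$. Thus $X$ has a type if $S$ is connected, and only finitely many classes occur if $S$ is quasi-compact.

\subsection{A torsor and an abelian gerbe}
Let $\Out(F)$ be the finite group of isomorphism classes of self-equivalences of $F$. The \emph{centre} $Z(F)$ is the automorphism group of the identity functor. It is the product, over $a\in\pi_0(F)$, of the centres of the groups $\Aut(a)$, so it is finite and abelian.

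For an abelian group $C$, a \emph{$C$-gerbe} is a stack in groupoids in which objects exist locally and any two are locally isomorphic, together with isomorphisms of sheaves $C\cong\underline{\Aut}(x)$ for all objects $x$, compatible with restrictions and with arrows.

\begin{lemma}\label{lem:obstructions}
Suppose that $X$ has type $F$. Let $P$ be the sheaf on $S$ associated with the presheaf of isomorphism classes of frames.
\begin{enumerate}
\item The sheaf $P$ is an $\Out(F)$-torsor.
\item If $S'\to S$ is \'etale and $p\in P(S')$, then the frames of class $p$ form a $Z(F)$-gerbe on $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Out(F)$ acts on $P$ by precomposition. By Lemma~\ref{lem:stalk}, the stalk $P_s$ is the set of isomorphism classes of equivalences $F\to X(s)$. This set is non-empty and the action on it is simply transitive, which proves (1).

By the definition of $P$, having class $p$ is a local condition, frames of class $p$ exist locally, and any two are locally isomorphic. An element $c=(c_a)_a$ of $Z(F)$ gives the automorphism $(\phi(c_a))_a$ of a frame $\phi$. The resulting map $Z(F)\to\underline{\Aut}(\phi)$ is bijective on stalks, by Lemma~\ref{lem:stalk}(2) and the full faithfulness of each $\phi_v$. It commutes with restriction. It also commutes with any isomorphism $\theta:\phi\to\psi$, since $\theta_a\circ\phi(c_a)=\psi(c_a)\circ\theta_a$ by naturality.
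\end{proof}

\begin{example}
If $X\to S$ is finite \'etale of degree $n$, then a frame is a numbering of the sheets, $P$ is the usual torsor under the symmetric group, and $Z(F)$ is trivial. If $F$ has one object, with group $G$, then $\Out(F)=\Out(G)$ and $Z(F)=Z(G)$, as in \cite[\S3.1]{EHKV}.
\end{example}

\section{Hermite--Minkowski via frames}\label{sec:HM}

\subsection{Uniform trivialisation}
We use three known facts about an arithmetic scheme $S$.
\begin{enumerate}
\item[(A)] Up to isomorphism, there are finitely many finite \'etale $S$-schemes of bounded degree. Equivalently, $\HH^1(S,G)$ is finite for each finite group $G$. This is the Hermite--Minkowski theorem for schemes \cite[\S2]{HH}, applied to each connected component.
\item[(B)] If $C$ is a finite abelian group whose order $N$ is invertible on $S$, then $\HH^2(S,C)$ is finite \cite[Prop.~II.7.1]{Milne}. Indeed, the higher direct images of $C$ on $\Spec\ZZ[1/N]$ are constructible \cite[Thm.~1.1]{Deligne}, so they have finite cohomology \cite[Thm.~II.3.1]{Milne}, and the Leray spectral sequence applies.
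\item[(C)] For an abelian group $C$, the equivalence classes of $C$-gerbes on $S$ are in bijection with $\HH^2(S,C)$; see \cite[\S IV.3.4]{Giraud} or \cite[Thm.~12.2.8]{Olsson}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By (A), there are finitely many $\Out(F)$-torsors over $S$ up to isomorphism. Let $S'$ be their fibre product. This is a finite \'etale cover of $S$ over which each of them has a section. By (B) and (C), there are finitely many $Z(F)$-gerbes on $S'$ up to equivalence. As $S'$ is noetherian, each has an object over some \'etale cover of $S'$. Let $U$ be the fibre product of these covers.

Now let $X\to S$ be proper \'etale of type $F$. The torsor $P$ of Lemma~\ref{lem:obstructions} has a section $p$ over $S'$, and the gerbe of frames of class $p$ has an object over $U$.
\end{proof}

\subsection{Counting proper \'etale stacks}
Theorem~\ref{thm:uniform} provides a common atlas for all stacks of a given type, so they can be counted by counting schemes. This subsection is not used in \S\ref{sec:CW}.

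\begin{proposition}\label{prop:count}
Let $S$ and $F$ be as in Theorem~\ref{thm:uniform}. Up to $S$-isomorphism, there are finitely many proper \'etale stacks of type $F$ over $S$.
\end{proposition}

\begin{proof}
Let $U$ be given by Theorem~\ref{thm:uniform}, and let $W$ be a disjoint union of copies of $U$ indexed by the objects of $F$. For $X$ of type $F$, a frame over $U$ gives an \'etale surjection $W\to X$. Hence $X$ is the quotient of the groupoid scheme $R=W\times_XW\rightrightarrows W$ \cite[Tag~04T5]{stacks}.

Being an $\Isom$ scheme, $R$ is finite \'etale over the fixed arithmetic scheme $W\times_SW$, of degree at most the number of arrows of $F$. By (A), there are finitely many possibilities for $R\to W\times_SW$. For each of them, the composition law is a morphism $R\times_WR\to\mathrm{pr}_{13}^*R$ between finite \'etale schemes over the noetherian scheme $W\times_SW\times_SW$. There are finitely many such morphisms, and the composition law determines the identity and the inverse.
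\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
Let $F$ be the type of $X$ and put $d=\#\pi_0(F)$. The inertia stack is finite \'etale over the connected stack $X$, and its degree $e$ is by definition $\Ideg(X/A)$. So every object of $F$ has $e$ automorphisms.

The degree is defined by $\deg(X/A)=\deg(W/A)/\deg(W/X)$, for $W$ an integral affine scheme \'etale over $X$. The fibre of $W\to X$ over $\xi\in X(\overline K)$ consists of the pairs formed by a point of $W(\overline K)$ and an isomorphism from its image to $\xi$. Summing over the $d$ classes of $\xi$ gives $d\cdot\deg(W/X)=e\cdot\deg(W/A)$. So $\deg(X/A)=d/e$, as stated in the introduction.

The hypotheses therefore give $e\leq n$ and $d\leq n^2$, which leaves finitely many $F$ up to equivalence. The order of $Z(F)$ divides $e^d$, so Proposition~\ref{prop:count} applies over $\Spec A[1/n!]$.
\end{proof}

\section{Chevalley--Weil via frames}\label{sec:CW}

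Let $k$ be an algebraically closed field of characteristic zero. Both remaining theorems follow from one lifting statement.

\begin{proposition}\label{prop:lift}
Let $A\subset k$ be a finitely generated subring and $Y$ a finitely presented algebraic stack over $A$. Let $f:X\to Y$ be a morphism of algebraic stacks, locally of finite type, with $f_k$ proper, \'etale and surjective. Then there is an \'etale $A$-subalgebra $B\subset k$ such that, for every $y\in Y(A)$, there exists $x\in X(B)$ with $f(x)\cong y_B$.
\end{proposition}

\begin{proof}
We are free to invert a non-zero element of $A$. Let $K$ be the fraction field of $A$. By descent, $f_K$ is proper, \'etale and surjective. After localising $A$, it spreads out to a proper \'etale surjection $X'\to Y$, and $X'_K=X_K\to X$ spreads out to a $Y$-morphism $X'\to X$. Replacing $X$ by $X'$, we may assume that $f$ is proper, \'etale and surjective.

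Every geometric point of $Y$ lifts to a fixed smooth affine atlas. By Lemma~\ref{lem:stalk} over this atlas, the geometric fibres of $f$ fall into finitely many classes $F_1,\dots,F_r$, all non-empty. Invert the orders of the $Z(F_i)$ in $A$, and let $U_i\to\Spec A$ be the cover given by Theorem~\ref{thm:uniform} for $F_i$. Choose an $A$-morphism $\Spec k\to U_i$ for each $i$. These points are all defined over a finitely generated $A$-subalgebra $B\subset k$ whose elements are algebraic over $K$. As the characteristic is zero, $B$ becomes \'etale over $A$ after inverting one non-zero element.

For $y\in Y(A)$, the stack $X_y=X\times_{Y,y}\Spec A$ is proper \'etale over a connected scheme, so it has type $F_i$ for some $i$. It thus has a frame over $U_i$, and hence over $B$. As $F_i$ is non-empty, $X_y(B)$ has an object, which is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AH}]
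Suppose given a model of $X$ or of $Y$ over a finitely generated subring $A\subset k$. Enlarging $A$ only enlarges the set whose finiteness is in question. By spreading out, we may therefore assume that the model is part of a morphism of models $\mathcal X\to\mathcal Y$ extending $f$. With $B$ as in Proposition~\ref{prop:lift}, we have
\[
f(\mathcal X\langle A\rangle)\subset\mathcal Y\langle A\rangle\subset f(\mathcal X_B\langle B\rangle).
\]
If $X$ is arithmetically hyperbolic, the second inclusion shows that $Y$ is too. The converse follows from the first inclusion, because the fibre of $\pi_0(X(k))\to\pi_0(Y(k))$ over $y$ is a quotient of the finite set $\pi_0(X_y(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
Take $B\subset\CC$ as in Proposition~\ref{prop:lift}. Let $K$ be the fraction field of $A$, and let $L\subset\CC$ be a finite Galois extension of $K$ containing $B$. Since $\pi_0(X(B))$ is finite, the composite
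\[
\pi_0(Y(A))\longrightarrow\pi_0(Y(K))\longrightarrow\pi_0(Y(L))
\]
has finite image. The first map is injective, as observed in \cite[\S4.3]{JL}: the scheme $\Isom(y,y')$ is finite over the integrally closed ring $A$, so each of its $K$-points extends to an $A$-point. The second map has finite fibres: by Galois descent, its fibre through $y$ is $\HH^1(\Gal(L/K),\Aut(y_L))$, and both groups are finite. Hence $\pi_0(Y(A))$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
F.~Bartsch and A.~Javanpeykar.
\newblock Weakly special varieties, Campana stacks, and remarks on Orbifold Mordell.
\newblock {\em arXiv:2603.28745}.

\bibitem{Breen}
L.~Breen.
\newblock Bitorseurs et cohomologie non ab\'elienne.
\newblock In {\em The Grothendieck Festschrift, Vol.~I}, pages 401--476. Birkh\"auser, Boston, 1990.

\bibitem{CTZ}
P.~Corvaja, A.~Turchet, and U.~Zannier.
\newblock Around the Chevalley--Weil theorem.
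\newblock {\em arXiv:2104.05664}.

\bibitem{Deligne}
P.~Deligne.
\newblock Th\'eor\`emes de finitude en cohomologie $\ell$-adique.
\newblock In {\em Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569. Springer, Berlin, 1977.

\bibitem{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch, and A.~Vistoli.
\newblock Brauer groups and quotient stacks.
\newblock {\em Amer. J. Math.}, 123(4):761--777, 2001.

\bibitem{Giraud}
J.~Giraud.
\newblock {\em Cohomologie non ab\'elienne}.
\newblock Grundlehren Math. Wiss. 179. Springer, Berlin, 1971.

\bibitem{HH}
S.~Harada and T.~Hiranouchi.
\newblock Smallness of fundamental groups for arithmetic schemes.
\newblock {\em J. Number Theory}, 129(11):2702--2712, 2009.

\bibitem{JL}
A.~Javanpeykar and D.~Loughran.
\newblock Arithmetic hyperbolicity and a stacky Chevalley--Weil theorem.
\newblock {\em J. Lond. Math. Soc. (2)}, 103(3):846--869, 2021. arXiv:1808.09876.

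\bibitem{JLM}
A.~Javanpeykar, D.~Loughran, and S.~Mathur.
\newblock Good reduction and cyclic covers.
\newblock {\em arXiv:2009.01831}.

\bibitem{Milne}
J.~S. Milne.
\newblock {\em Arithmetic duality theorems}.
\newblock BookSurge, Charleston, SC, second edition, 2006.

\bibitem{Olsson}
M.~Olsson.
\newblock {\em Algebraic spaces and stacks}.
\newblock Colloquium Publications 62. Amer. Math. Soc., Providence, RI, 2016.

\bibitem{PW}
P.~Polesello and I.~Waschkies.
\newblock Higher monodromy.
\newblock {\em arXiv:math/0407507}.

\bibitem{Rydh}
D.~Rydh.
\newblock Noetherian approximation of algebraic spaces and stacks.
\newblock {\em J. Algebra}, 422:105--147, 2015.

\bibitem{stacks}
The Stacks Project Authors.
\newblock {\em Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
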